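\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newenvironment{tfae}
{\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}}
{\end{enumerate}}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alg}{\mathsf{Alg}_{\K}}
\newcommand{\Bialg}{\mathsf{Bialg}_{\K}}
\newcommand{\Hopf}{\mathsf{Hopf}_{\K}}
\newcommand{\Skew}{\mathsf{SkHopf}_{\K}}
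\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\cL}{\ensuremath{(\mathrm{L})}}
\newcommand{\cR}{\ensuremath{(\mathrm{R})}}
\newcommand{\cLT}{\ensuremath{(\mathrm{L}^{T})}}
\newcommand{\cRT}{\ensuremath{(\mathrm{R}^{T})}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hopf algebras amongst bialgebras]{A categorical characterisation\\ of Hopf algebras amongst bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The categorical-algebraic characterisation of groups amongst monoids due to Montoli, Rodelo and Van~der Linden extends to cocommutative bialgebras, but is known to break down without cocommutativity. We solve the problem for all bialgebras, over any field. Call a class of objects \emph{thick} when it is closed under limits, colimits and Beck modules. We prove that every proper thick class of bialgebras consists of Hopf algebras, or of opposites of Hopf algebras. As a consequence, the following conditions on a bialgebra $B$ are equivalent:
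\begin{tfae}
\item $B$ is a Hopf algebra with bijective antipode;
\item $B$ belongs to every maximal proper thick class;
\item $B$ is a \emph{Frattini object}: whenever a coproduct $B+C$ generates the category as a thick class, so does $C$.
\end{tfae}
Conditions (ii) and (iii) refer to nothing but the abstract category, and in the category of monoids they single out the groups. Bijectivity cannot be avoided, since the class of all Hopf algebras is not invariant under equivalences of the category of bialgebras.
\end{abstract}

\maketitle

\section{Introduction}

Much of categorical algebra is phrased in terms of the category $\Pt_B(\C)$ of \emph{points} over an object $B$, that is, of split epimorphisms onto $B$ with a chosen section~\cite{BB}. The abelian group objects of this category are the \emph{Beck modules} over~$B$~\cite{Beck}. For groups they are the split extensions with an abelian kernel, and for associative algebras they correspond to bimodules. Over the zero object they are just the internal abelian groups. In the category $\Mon$ of monoids, this gives a simple way to recognise the abelian groups.

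Bourn asked for a property of the same nature which recognises \emph{all} groups. Montoli, Rodelo and Van~der Linden~\cite{MRVdL} found two: a monoid is a group if and only if it is a \emph{Mal'tsev object}, if and only if it is a \emph{protomodular object}. The latter means that the domain of any point over it is generated by the kernel and the section, and that this remains so after pullback. Garc\'ia-Mart\'inez~\cite{GM} showed that the stability under pullbacks is superfluous.

\subsection*{Beyond cocommutativity}
Hopf algebras are to bialgebras what groups are to monoids, so Bourn's problem makes sense in the category $\Bialg$ of bialgebras over a field $\K$. Garc\'ia-Mart\'inez and Van~der Linden~\cite{GMVdL} proved that, for $\K$ algebraically closed, the protomodular objects in the category of \emph{cocommutative} bialgebras are the cocommutative Hopf algebras. They also showed that the method stops there. In $\Bialg$ the zero object $\K$ is not protomodular. Since protomodular objects are closed under retracts, no bialgebra is.

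There are of course many criteria for a bialgebra to have an antipode. One may ask that its finite-dimensional comodules have duals, or that the fundamental theorem of Hopf modules holds; see~\cite{Vercruysse} for a survey, and~\cite{Saracco,BFS} for one-sided versions. These criteria use tensor products, modules and comodules, which are not given by the category $\Bialg$. The subject of this article is the question whether one can
\begin{center}
recognise Hopf algebras using only the morphisms of bialgebras.
\end{center}

Taken literally, the answer is no. The functor $B\mapsto B^{\op}$ is an automorphism of $\Bialg$. It exchanges the class $\Hopf$ of Hopf algebras with the class $\Skew$ of bialgebras having a skew antipode, and these classes differ by an example of Takeuchi~\cite{Takeuchi}. The most one can hope for is to recognise the unordered pair $\{\Hopf,\Skew\}$, and with it the intersection of the two classes, which consists of the Hopf algebras with bijective antipode. We show that this can be done.

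Call a class of objects \defn{thick} when it is closed under limits and colimits, and contains all Beck modules over its members. That $\Hopf$ is closed under limits and colimits is known~\cite{Agore,Chirvasitu,Porst11}, and we check that it is thick. Our main result, Theorem~\ref{main}, is a converse:
\begin{quote}
\emph{Over any field, a thick class of bialgebras is either contained in $\Hopf$, or contained in $\Skew$, or equal to $\Bialg$.}
\end{quote}
Thus a single bialgebra with neither an antipode nor a skew antipode \emph{generates} all bialgebras by means of these three operations. No hypothesis of finiteness, commutativity or cocommutativity is made.

In group theory, the elements lying in all maximal subgroups are those which are redundant in any generating set. By analogy, we call $B$ a \defn{Frattini object} when $C$ generates as soon as $B+C$ does. Theorem~\ref{characterisation} says that the Frattini objects of $\Bialg$ are the Hopf algebras with bijective antipode. Like the notions of~\cite{MRVdL}, this is a property of a single object which involves no auxiliary choices. For monoids it agrees with those notions, as Table~\ref{overview} shows.

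\begin{table}[h!]
\caption{Special objects in $\Mon$ and in $\Bialg$}
\label{overview}
\begin{tabular}{cccc}
\toprule
category & protomodular objects & non-generating objects & Frattini objects\\
\midrule
$\Mon$ & $\Gp$ & $\Gp$ & $\Gp$\\
$\Bialg$ & none & $\Hopf\cup\Skew$ & $\Hopf\cap\Skew$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Example: from elements to matrices}
A monoid is a group when each of its elements is left invertible. In a bialgebra the part of the elements is played by the \emph{multiplicative matrices}~\cite{Manin}: there is an antipode when each such matrix $u$ is invertible, and a skew antipode when each transpose $u^T$ is. Two difficulties appear which have no counterpart for monoids. The matrices $u$ and $u^T$ behave independently, and one-sided inverses need not be two-sided~\cite{GNT}.

We deal with the first by letting the matrices act on vector spaces. Starting from a kernel vector of some $u$ and a kernel vector of some $v^T$, we build a multiplicative matrix all of whose entries kill one and the same vector. This forces the thick class to be everything. What remains is a mixed case, where each $u$ has a left inverse and each $u^T$ a right inverse. It is settled by a computation with derivations, applied to an element of lowest weight.

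\subsection*{Structure of the text}
Section~\ref{Thick} introduces thick classes and Frattini objects, and treats monoids. In Section~\ref{Hopf thick} we prove that the Hopf algebras form a thick class. Section~\ref{Admissible} associates with any thick class its \emph{admissible matrices}, and establishes their stability properties. The two steps described above occupy Sections~\ref{One-sided} and~\ref{Two-sided}. The main theorem and the characterisation are proved in Section~\ref{Frattini}.

\section{Thick classes and Frattini objects}\label{Thick}

In this section $\C$ is a pointed, locally presentable category. Classes of objects are closed under isomorphisms and are viewed as full subcategories. A \defn{Beck module} over $B$ is an abelian group object $p\colon A\to B$ in the slice category $\C/B$ or, equivalently, in $\Pt_B(\C)$. Its zero is a section $s$ of $p$.

\begin{definition}
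A class $\A$ of objects of $\C$ is \defn{thick} when it is closed under small limits and small colimits, and $A\in\A$ for every Beck module $A\to B$ with $B\in\A$. It is \defn{proper} when $\A\neq\C$.

An object \defn{generates} when it belongs to no proper thick class. An object $B$ is a \defn{Frattini object} when, for every $C$ such that $B+C$ generates, also $C$ generates.
\end{definition}

These notions are preserved by equivalences of categories. A thick class contains the zero object and is closed under retracts. Hence it contains $B+C$ if and only if it contains both $B$ and $C$.

\begin{lemma}\label{reflection}
A thick class $\A$ is reflective and coreflective. If $\eta\colon X\to H$ is the reflection of $X$ and $p\colon A\to H$ is a Beck module, then composition with $\eta$ is a bijection from the sections of $p$ to the morphisms $f\colon X\to A$ with $pf=\eta$.
\end{lemma}
\begin{proof}
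A full subcategory of a locally presentable category which is closed under limits and directed colimits is reflective and locally presentable~\cite[Theorem~2.48]{AR}. The inclusion of $\A$ preserves colimits, so it has a right adjoint by the special adjoint functor theorem. The last claim follows from the universal property of $\eta$, applied to the objects $A$ and $H$ of $\A$.
\end{proof}

The next result is not used later; it shows that our notions solve Bourn's original problem. The normal form argument in its proof is of the kind used in Bergman's description of the representable endofunctors of $\Mon$, for which see~\cite{BH}.

\begin{theorem}\label{monoids}
The only proper thick class in $\Mon$ is $\Gp$. Hence the following conditions on a monoid $M$ are equivalent:
\begin{tfae}
\item $M$ is a group;
\item $M$ does not generate;
\item $M$ is a Frattini object.
\end{tfae}
\end{theorem}
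\begin{proof}
Groups are closed under limits and colimits in $\Mon$. If $p\colon A\to G$ is a Beck module over a group, then its kernel is an internal abelian group, hence an abelian group. For $a\in A$, the element $a\,s(p(a)^{-1})$ lies in this kernel, so $a$ is right invertible. Thus $A$ is a group, and $\Gp$ is thick.

Any thick class $\A$ contains the Beck module $\Z\to 0$, and hence all groups. Suppose that it contains some other monoid. Let $\N\to H$ be the reflection of $\N$ and let $t\in H$ be the image of the generator; then $t$ is not invertible. The set $H\times\Z[H]$ with the product $(h,m)(h',m')=(hh',hm'+mh')$ is a Beck module over $H$, whose sections are the derivations $H\to\Z[H]$. By Lemma~\ref{reflection}, a derivation which vanishes on $t$ is zero. Applied to $h\mapsto ht-th$, this shows that $t$ is central. Applied next to $h\mapsto hk-kh$ for $k\in H$, it shows that $H$ is commutative. In particular, no multiple of $t$ equals $1$.

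Let $c\colon H\to H+H$ send $t$ to the product $t't''$ of its two copies. For $h\in H$, the reduced word $w=c(h)$ commutes with $t't''$. Suppose that $w\neq 1$. The reduced form of $wt't''$ begins in the same summand as $w$ and ends in the second summand. That of $t't''w$ begins in the first summand and ends in the same summand as $w$. So $w$ begins in the first summand and ends in the second, both products are reduced as they stand, and $w$ is a power of $t't''$. The first projection $H+H\to H$ is a retraction of $c$, so $h$ is a power of $t$. The powers of $t$ are distinct, because those of $t't''$ are. Hence $H\cong\N$, and $\A$ contains all monoids.

The equivalence of (i) and (ii) follows, and (i) implies (iii). Taking $C=0$ shows that (iii) implies (ii).
\end{proof}

\section{Hopf algebras form a thick class}\label{Hopf thick}

From now on $\K$ is an arbitrary field. We write $\Delta(b)=b_{(1)}\otimes b_{(2)}$ for a comultiplication and $\varepsilon$ for a counit. Modules are left modules. Recall that a coalgebra is the union of its finite-dimensional subcoalgebras.

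\subsection{The category of bialgebras}\label{facts}
Reversing the multiplication or the comultiplication gives automorphisms $(-)^{\op}$ and $(-)^{\cop}$ of $\Bialg$. A \defn{skew antipode} of $B$ is an antipode of $B^{\cop}$ or, equivalently, of $B^{\op}$. We use the following known results.
\begin{enumerate}
\item The category $\Bialg$ is locally presentable, with zero object $\K$. The forgetful functor to the category $\Alg$ of algebras has a right adjoint, so that colimits are computed as in $\Alg$~\cite{Porst08}.
\item $\Hopf$ is closed under limits and colimits in $\Bialg$~\cite{Porst11}.
\item A Hopf algebra has a skew antipode if and only if its antipode is bijective~\cite[Section~1.5]{Montgomery}.
\item There is a Hopf algebra over $\K$ whose antipode is not bijective~\cite{Takeuchi}.
\end{enumerate}

\subsection{Multiplicative matrices}
A square matrix $u$ over a bialgebra $B$ is \defn{multiplicative} when
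\[
\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}\qquad\text{and}\qquad\varepsilon(u_{ij})=\delta_{ij}.
\]
Multiplicative matrices of size $n$ correspond to right comodule structures on $\K^n$. They also correspond to morphisms $F_n\to B$, where $F_n=\K\langle u_{ij}\mid 1\leq i,j\leq n\rangle$ is the free algebra, with the bialgebra structure which makes $u$ multiplicative.

A class of bialgebras may satisfy the following conditions, in which $u$ ranges over all multiplicative matrices over all of its members:
\begin{center}
\begin{tabular}{llll}
\cL & each $u$ is left invertible; & \cLT & each $u^T$ is left invertible;\\
\cR & each $u$ is right invertible; & \cRT & each $u^T$ is right invertible.
\end{tabular}
\end{center}
The multiplicative matrices of $B^{\cop}$ are the transposes of those of $B$. So $(-)^{\cop}$ exchanges \cL\ with \cLT\ and \cR\ with \cRT. The equality $vu=1$ over $B^{\op}$ means that $u^Tv^T=1$ over $B$. So $(-)^{\op}$ exchanges \cL\ with \cRT\ and \cR\ with \cLT.

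\begin{lemma}\label{antipodes}
Let $B$ be a bialgebra and $C\subseteq B$ a finite-dimensional subcoalgebra.
\begin{enumerate}
\item If $B$ satisfies \cL, there is a linear map $S\colon B\to B$ with $S(c_{(1)})c_{(2)}=\varepsilon(c)$ for all $c\in C$.
\item If $B$ satisfies \cRT, there is a linear map $S'\colon B\to B$ with $c_{(2)}S'(c_{(1)})=\varepsilon(c)$ for all $c\in C$.
\item $B$ has an antipode if and only if it satisfies \cL\ and \cR. It has a skew antipode if and only if it satisfies \cLT\ and \cRT.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a basis $(c_j)$ of $C$ and write $\Delta(c_j)=\sum_i c_i\otimes u_{ij}$. Then $u$ is multiplicative. The system $\sum_i S(c_i)u_{ij}=\varepsilon(c_j)$ has a solution when $u$ is left invertible, and the system $\sum_i u_{ij}S'(c_i)=\varepsilon(c_j)$ has one when $u^T$ is right invertible. This gives (1) and~(2).

An antipode sends any multiplicative matrix to its inverse. Conversely, assume \cL\ and \cR. By (1) for $B$ and (2) for $B^{\cop}$, the inclusion $C\to B$ has a left and a right convolution inverse. So it has a unique inverse, and for varying $C$ these inverses glue to an antipode. For skew antipodes, apply this to $B^{\cop}$.
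\end{proof}

We write $u\oplus v$ for the block diagonal matrix with blocks $u$ and $v$.

\begin{proposition}\label{Hopf is thick}
The classes $\Hopf$ and $\Skew$ are proper and thick.
\end{proposition}
\begin{proof}
Neither class contains the monoid algebra $\K[\N]$, and $(-)^{\cop}$ exchanges them. In view of~\ref{facts}(2), it remains to show that $A$ is a Hopf algebra whenever $p\colon A\to B$ is a Beck module over a Hopf algebra.

For a multiplicative matrix $b$ of size $n$ over $B$, let $\Lift(b)$ be the set of multiplicative matrices $a$ over $A$ with $p(a)=b$. It is the set of morphisms $F_n\to A$ over $B$. So it is an abelian group, with zero $s(b)$; we write $\boxminus$ for its subtraction. Any morphism in $\Bialg/B$ induces a homomorphism between groups of this kind, which has the following consequences.
\begin{enumerate}
\item The invertible matrices form a subgroup $\Lift^\times(b)$. Indeed, the algebra obtained from $F_n$ by inverting the matrix $u$ is a bialgebra, since $\Delta(u)$ is a product of two invertible matrices. It lies over $B$, because $b$ is invertible.
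\item The group $\GL_2(\K)$ acts on the group $\Lift(b\oplus b)$ by blockwise conjugation. This action preserves $\Lift^\times(b\oplus b)$.
\item The block upper triangular matrices form a subgroup of $\Lift(b\oplus b)$, on which taking a diagonal block is a homomorphism to $\Lift(b)$. This comes from the quotient of $F_{2n}$ by its lower left block. The same holds for block lower triangular matrices.
\item The map $\oplus\colon\Lift(b)\times\Lift(b)\to\Lift(b\oplus b)$ is a homomorphism. This comes from the morphism $F_{2n}\to F_n+F_n$.
\end{enumerate}
Let $a$ be a multiplicative matrix over $A$. Put $b=p(a)$ and $X=a\oplus s(b)$. If $e\in\GL_2(\K)$ is upper or lower unitriangular, then $eXe^{-1}$ is block triangular, with the same diagonal blocks as $X$. By (3), $eXe^{-1}\boxminus X$ is block triangular with both diagonal blocks equal to $s(b)$, so it is invertible. Hence the class of $X$ modulo $\Lift^\times(b\oplus b)$ is fixed by all such $e$. It is then fixed by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which is a product of them. So
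\[
(a\oplus s(b))\boxminus(s(b)\oplus a)=a\oplus(s(b)\boxminus a)
\]
is invertible, and so is its block $a$. We conclude by Lemma~\ref{antipodes}.
\end{proof}

\section{Admissible matrices}\label{Admissible}

Throughout this section $\A$ is a thick class of bialgebras. We write $H_n$ for the reflection of $F_n$ into $\A$, and again $u$ for the generic multiplicative matrix over $H_n$. Closure under Beck modules enters through the following lemma. Its link with full, extension-closed categories of modules is familiar from the theory of ring epimorphisms~\cite{Schofield}.

\begin{lemma}\label{derivations}
For every $H_n$-bimodule $M$ and every $n\times n$ matrix $m$ over $M$, there is exactly one derivation $H_n\to M$ which sends $u$ to $m$. Consequently:
\begin{enumerate}
\item any $F_n$-linear map between $H_n$-modules is $H_n$-linear;
\item two algebra morphisms $H_n\to E$ which agree on $u$ are equal.
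\end{enumerate}
\end{lemma}
\begin{proof}
The square-zero extension $H_n\oplus M\to H_n$ is an abelian group in $\Alg/H_n$. By~\ref{facts}(1), the forgetful functor $\Bialg/H_n\to\Alg/H_n$ has a right adjoint. It takes this abelian group to a Beck module $A\to H_n$ such that, naturally in $X$, the morphisms $X\to A$ over $H_n$ are the derivations $X\to M$. By Lemma~\ref{reflection}, the derivations on $H_n$ correspond to those on the free algebra $F_n$.

If $\theta\colon Y\to Y'$ is $F_n$-linear, then the derivation $h\mapsto h\theta-\theta h$ with values in $\Hom(Y,Y')$ vanishes on $u$, so it is zero. This is (1). For (2), apply (1) to the identity of $E$.
\end{proof}

A \defn{matrix on} a vector space $Y$ is a square matrix $\varphi$ with entries in $\End(Y)$. If its size is $n$, it is the same thing as an $F_n$-module structure on $Y$. We also view it as the operator $y\otimes e_j\mapsto\sum_i\varphi_{ij}(y)\otimes e_i$ on $Y\otimes\K^n$. The space $Y$ may have any dimension.

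\begin{definition}
A matrix $\varphi$ of size $n$ on $Y$ is \defn{admissible} when the action of $F_n$ on $Y$ extends to $H_n$. Equivalently, $Y$ is a module over some $B\in\A$, and $\varphi$ is the action of a multiplicative matrix over $B$.
\end{definition}

\begin{remark}\label{regular module}
Suppose that a matrix $v$ over an algebra $E$ acts admissibly on $E$ by left multiplication. By Lemma~\ref{derivations}(1), the action of $H_n$ commutes with the right multiplications. So there is an algebra morphism $H_n\to E$ sending $u$ to $v$. If $E$ is a bialgebra and $v$ is multiplicative, then it is a morphism of bialgebras by Lemma~\ref{derivations}(2).
\end{remark}

\begin{proposition}\label{closure}
Admissible matrices have the following properties.
\begin{enumerate}
\item Identity matrices are admissible. The admissible $F_n$-modules are closed under limits, colimits, images, direct summands and extensions.
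\item If $\varphi$ on $Y$ and $\psi$ on $Z$ are admissible and have the same size, then the matrix $\varphi*\psi=(\sum_k\varphi_{ik}\otimes\psi_{kj})$ on $Y\otimes Z$ is admissible.
\item If $\varphi$ and $\psi$ are admissible matrices on $Y$, of sizes $n$ and $m$, then so are $\varphi\oplus\psi$ and the matrix $(\varphi_{ij}\psi_{kl})$ of size $nm$. If $\psi$ is instead an admissible matrix on $Z$, then $\varphi\otimes\psi=(\varphi_{ij}\otimes\psi_{kl})$ is admissible on $Y\otimes Z$.
\item Admissibility is preserved under conjugation by $\GL_n(\K)$. If $\varphi\oplus\psi$ is admissible, then so is $\varphi$.
\item Every automorphism of $Y$ is an admissible matrix of size $1$.
\item If $\varphi$ and $\psi$ are admissible on $Y$, then so are $\left(\begin{smallmatrix}\varphi&\chi\\0&\psi\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\varphi&0\\ \chi'&\psi\end{smallmatrix}\right)$, for arbitrary blocks $\chi$ and $\chi'$ with entries in $\End(Y)$.
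\end{enumerate}
\end{proposition}
\begin{proof}
(1) Identity matrices come from the counit. An extension of $Y''$ by $Y'$ is described by a derivation with values in $\Hom(Y'',Y')$, and this extends to $H_n$ by Lemma~\ref{derivations}. The other claims follow from Lemma~\ref{derivations}(1).

(2) This is the tensor product of two modules over the bialgebra $H_n$.

(3) The space $Y$ is a module over the coproduct $H_n+H_m\in\A$. If $u$ and $v$ are multiplicative matrices over a bialgebra, then so are $u\oplus v$ and $(u_{ij}v_{kl})$. For the last claim, note that $(\varphi_{ij}\otimes 1)$ and $(1\otimes\psi_{kl})$ are admissible on $Y\otimes Z$ by (1).

(4) A conjugate of a multiplicative matrix by a scalar matrix is multiplicative. Now let $\varphi\oplus\psi$, of size $n$, be the action on $Y$ of a multiplicative matrix $v$ over $B\in\A$. Let $P\in M_n(\K)$ be the projection onto the first block, and put $c=\left(\begin{smallmatrix}1&P\\0&1\end{smallmatrix}\right)$. The matrices $v\oplus v$ and $c(v\oplus v)c^{-1}$ determine two morphisms $H_{2n}\to B$, whose coequaliser $Q$ is in $\A$. These two matrices act in the same way on $Y$, so by Lemma~\ref{derivations}(2) the action of $B$ factors through $Q$. Over $Q$ the matrix $v$ commutes with $P$. So it is block diagonal, and its first block is a multiplicative matrix which acts as $\varphi$.

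(5) Let $t$ be an automorphism of $Y$. By Whitehead's lemma, the automorphism $(y,y')\mapsto(ty,t^{-1}y')$ of $Y\times Y$ is a product of automorphisms of the forms $(y,y')\mapsto(y+ay',y')$ and $(y,y')\mapsto(y,y'+ay)$, where $a\in\End(Y)$. Each of these is an extension of identity matrices, so it is admissible by (1). Their product is admissible by (3), and its direct summand $t$ by (1).

(6) By (4) it suffices to treat the upper triangular case. Let $\tau$ be a variable and put $\Phi=\left(\begin{smallmatrix}\varphi&\tau\chi\\0&\psi\end{smallmatrix}\right)$. On $Y[\tau]/\tau^kY[\tau]$, this is an iterated extension of copies of $\varphi\oplus\psi$, so it is admissible. Passing to the limit, $\Phi$ is admissible on $Y[[\tau]]$. Passing to the colimit along multiplication by $\tau$, it is admissible on $N=Y((\tau))$.

Let $R=\K[\tau^{\pm1}]$. The diagonal matrix $c=\left(\begin{smallmatrix}\tau^{-1}&0\\0&1\end{smallmatrix}\right)$ on $R$, with the same block sizes as $\Phi$, is admissible by (5) and (3), and so is $c^{-1}$. By (2), $c*\Phi*c^{-1}$ is admissible on $R\otimes N\otimes R$. Its entries commute with the three actions of $\tau$. By (1) it remains admissible on the cokernel $R\otimes_RN\otimes_RR=N$, where it becomes $c\Phi c^{-1}=\left(\begin{smallmatrix}\varphi&\chi\\0&\psi\end{smallmatrix}\right)$. The constant series form a direct summand of this module.
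\end{proof}

\begin{proposition}\label{zero}
If the zero matrix of size $1$ on $\K$ is admissible, then $\A=\Bialg$.
\end{proposition}
\begin{proof}
By Proposition~\ref{closure}(1) and (3), all zero matrices are admissible. Let $\varphi$ be any matrix on $Y$. The matrix on $Y\times Y$ with entries $(y,y')\mapsto(\varphi_{ij}y',0)$ is an extension of zero matrices, so it is admissible. By (3) and (5), we may multiply its entries on the right by the automorphism $(y,y')\mapsto(y',y)$. The result has $\varphi$ as a direct summand. So all matrices are admissible. Remark~\ref{regular module} gives a morphism $H_n\to F_n$, which is inverse to the reflection by Lemma~\ref{derivations}(2). Thus $F_n\in\A$ for all $n$.

Let $\gamma\colon G\to B$ be the coreflection of a bialgebra $B$ into $\A$. It now induces a bijection on multiplicative matrices, and so on the comodule structures of any finite-dimensional space. The entries of the multiplicative matrices span $B$, so $\gamma$ is surjective.

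Any $B$-colinear map $\theta\colon V\to W$ between finite-dimensional $G$-comodules is $G$-colinear. Indeed, the $G$-comodule structure of $V\oplus W$ and its transport along $(v,w)\mapsto(v,w+\theta v)$ induce the same $B$-comodule structure, so they coincide. Apply this to $\gamma\colon C\to\gamma(C)$, where $C\subseteq G$ is a finite-dimensional subcoalgebra and the $B$-comodule $\gamma(C)$ is lifted to $G$. We see that the kernel of $\gamma|_C$ is a right coideal. Since $\varepsilon$ vanishes on it, it is zero. Hence $\gamma$ is an isomorphism, and $B\in\A$.
\end{proof}

\begin{corollary}\label{no killed vector}
Suppose that $\A$ is proper and that $\varphi$ is admissible on $Y$. If $y\in Y$ is killed by all entries of $\varphi$, then $y=0$.
\end{corollary}
\begin{proof}
Let $N=\bigoplus_{k\in\Z}Y_k$ be a sum of copies of $Y$, where $Y_0$ carries $\varphi$ and the other copies carry the identity matrix. Multiplying all entries by the shift, we obtain an admissible matrix $\Phi$ on $N$. Its entry $\Phi_{ij}$ maps $Y_k$ to $Y_{k+1}$, by $\varphi_{ij}$ if $k=0$ and by $\delta_{ij}$ otherwise.

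Suppose that $y\neq0$, and choose $\theta\in\End(Y)$ with image $\K y$. The endomorphism of $N$ which is $\theta$ on $Y_k$ for $k\leq0$, and zero for $k>0$, commutes with all $\Phi_{ij}$. So its image is admissible. This image has a basis $(y_k)_{k\leq0}$, on which $\Phi_{ij}=\delta_{ij}t$, where $ty_k=y_{k+1}$ for $k<0$ and $ty_0=0$. Now $t$ is an endomorphism of this module, and its kernel $\K y_0$ carries a zero matrix. By Proposition~\ref{closure}(4) and Proposition~\ref{zero}, $\A$ is not proper.
\end{proof}

\section{One-sided inverses}\label{One-sided}

The aim of this section is to prove that a proper thick class satisfies one of \cL\ and \cLT, and one of \cR\ and \cRT. We first translate the failure of these conditions into properties of operators.

\begin{lemma}\label{defects}
Let $\A$ be a thick class. If \cL\ fails, some admissible matrix is not injective. If \cLT\ fails, some admissible matrix has a transpose which is not injective. If \cR\ fails, some admissible matrix is not surjective.
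\end{lemma}
\begin{proof}
Let $v$ be a matrix of size $n$ over an algebra $B$. If it is not left invertible, then the module $Y$ with generators $y_j$ and relations $\sum_jv_{ij}y_j=0$ is non-zero, and $(y_j)$ is a non-zero element of the kernel of $v$ on $Y^n$. If $v$ is not right invertible, then it is not surjective on $B^n$.
\end{proof}

A kernel vector is a tensor of some finite rank. The next lemma reduces the rank to one. We say that a row or a column \defn{kills} a vector when all of its entries do.

\begin{lemma}\label{column}
If some admissible matrix is not injective, then there is an admissible matrix whose first column kills a non-zero vector.
\end{lemma}
\begin{proof}
Let $V=\K^n$, and let $\varphi$ on $Y$ be admissible, with a non-zero kernel vector $\sum_{s=1}^ry_s\otimes v_s\in Y\otimes V$. We may assume that the $y_s$ are linearly independent. Put $W=\K e\oplus V^r$, with $e$ as its first basis vector, and let $\iota_1,\dots,\iota_r\colon V\to V^r$ be the inclusions. The vectors
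\[
\zeta_l=\sum_sy_s\otimes\iota_l(v_s)\qquad(1\leq l\leq r)
\]
are linearly independent, and they lie in the kernel of $\varphi^{\oplus r}$. Choose a linear map $\chi\colon Y\otimes V^r\to Y\otimes\K e$ with $\chi(\zeta_l)=-y_l\otimes e$. Let $(b_s)$ be the standard basis of $\K^r$, and define $\chi'\colon\K^r\otimes\K e\to\K^r\otimes V^r$ by $\chi'(b_s\otimes e)=\sum_lb_l\otimes\iota_l(v_s)$. By Proposition~\ref{closure}(6), the operators
\[
\Phi_1=\begin{pmatrix}1&\chi\\0&\varphi^{\oplus r}\end{pmatrix}\text{ on }Y\otimes W
\qquad\text{and}\qquad
\Phi_2=\begin{pmatrix}1&0\\ \chi'&1\end{pmatrix}\text{ on }\K^r\otimes W
\]
are admissible. So is $\Phi_1*\Phi_2$, which acts on $Y\otimes\K^r\otimes W$ by applying first $\Phi_2$ and then $\Phi_1$.

Put $y=\sum_sy_s\otimes b_s\neq0$. The operator $\Phi_2$ sends $y\otimes e$ to
\[
y\otimes e+\sum_l\sum_sy_s\otimes b_l\otimes\iota_l(v_s).
\]
Then $\Phi_1$ fixes $y\otimes e$. Since $\Phi_1(\zeta_l)=-y_l\otimes e$, it sends the double sum to $-\sum_ly_l\otimes b_l\otimes e=-y\otimes e$. Hence $(\Phi_1*\Phi_2)(y\otimes e)=0$.
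\end{proof}

\begin{proposition}\label{first step}
A proper thick class satisfies \cL\ or \cLT. It also satisfies \cR\ or \cRT.
\end{proposition}
\begin{proof}
Suppose that a proper thick class $\A$ satisfies neither \cL\ nor \cLT. By Lemmas~\ref{defects} and~\ref{column}, there is an admissible $\Phi$, of size $n$, whose first column kills some $y\neq0$. The class $\A^{\cop}$ is thick, it fails \cL, and its admissible matrices are the transposes of those of $\A$. So there is also an admissible $\Psi$, of size $m$, whose first row kills some $z\neq0$.

Choose $k\geq1$ with $n(m-1)^k\leq m^k$. The row of $\Psi^{\otimes k}$ with index $(i_1,\dots,i_k)$ kills $z^{\otimes k}$ as soon as one of the $i_l$ is $1$. So at most $(m-1)^k$ rows fail to kill $z^{\otimes k}$. The admissible matrices
\[
\Phi'=\Phi^{\oplus m^k}\qquad\text{and}\qquad\Psi'=(\Psi^{\otimes k})^{\oplus n}
\]
both have size $nm^k$. At least $m^k$ columns of $\Phi'$ kill $y$, and at most $m^k$ rows of $\Psi'$ fail to kill $z^{\otimes k}$. After conjugating $\Psi'$ by a permutation matrix, we may assume that for each $l$, column $l$ of $\Phi'$ kills $y$ or row $l$ of $\Psi'$ kills $z^{\otimes k}$. Then every entry $\sum_l\Phi'_{il}\otimes\Psi'_{lj}$ of $\Phi'*\Psi'$ kills $y\otimes z^{\otimes k}$, which contradicts Corollary~\ref{no killed vector}.

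The second claim is the first one for the class $\A^{\op}$.
\end{proof}

\section{Two-sided inverses}\label{Two-sided}

Proposition~\ref{first step} leaves open the possibility that a class satisfies only \cL\ and \cRT, or only \cLT\ and \cR. In this section we exclude it.

\begin{proposition}\label{second step}
A proper thick class which satisfies \cL\ and \cRT\ also satisfies \cR\ or \cLT.
\end{proposition}

The proof takes up the rest of the section. We assume that $\A$ is proper and thick, that it satisfies \cL\ and \cRT, and that both \cR\ and \cLT\ fail.

\subsection{A matrix with a two-sided annihilator}
By Lemma~\ref{defects} there are admissible matrices $\varphi$ on $Y$ and $\varphi'$ on $Y'$, functionals $f_i$ on $Y$ which are not all zero, and vectors $y'_k\in Y'$ which are not all zero, such that
\[
\sum_if_i\varphi_{ij}=0\qquad\text{and}\qquad\sum_k\varphi'_{kl}y'_k=0
\]
for all $j$ and $l$. Put $Z=Y\otimes Y'$, and let $n$ be the size of the admissible matrix $\varphi\otimes\varphi'$ on $Z$. We number its pairs of indices by $\alpha,\beta\in\{1,\dots,n\}$.

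Let $B=H_1+H_n\in\A$. Write $t$ and $w$ for the generic matrices of the two summands, viewed over $B$. We make $Z$ a $B$-module by letting $t$ act as the identity and $w$ as $\varphi\otimes\varphi'$. Choose a vector $y\neq0$ in $Y$ and a functional $f'\neq0$ on $Y'$. For $\alpha=(i,k)$, put
\[
T_\alpha=(yf_i)\otimes(y'_kf')\in\End(Z),
\]
where $yf_i$ denotes the map $v\mapsto f_i(v)y$. Summing over $i$ in the first case and over $k$ in the second, we find
\begin{equation}\label{annihilator}
\sum_\alpha T_\alpha w_{\alpha\beta}=0\qquad\text{and}\qquad\sum_\alpha w_{\alpha\beta}T_\alpha=0
\end{equation}
for all $\beta$. The $T_\alpha$ have finite rank and are not all zero. So we may choose $z_\alpha\in\End(Z)$ with $\sum_\alpha\tr(T_\alpha z_\alpha)=1$.

\subsection{The bimodule $N$}
Let $M_1$ be the free $B$-bimodule on symbols $x_1,\dots,x_n$, and let $M_2$ be the $B$-bimodule $\End(Z)$. We multiply tensors factor by factor. For instance, the product of an element of $M_1\otimes B$ and an element of $B\otimes M_2$, in either order, lies in $M_1\otimes M_2$. All these spaces are $B$-bimodules via $\Delta$. Put
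\[
\xi_\beta=\sum_\alpha x_\alpha\otimes w_{\alpha\beta}\in M_1\otimes B
\qquad\text{and}\qquad
\omega=\sum_\alpha x_\alpha\otimes z_\alpha\in M_1\otimes M_2.
\]
Let $J\subseteq M_1\otimes B$ be the sub-bimodule generated by the $\xi_\beta$. We define
\[
I=J\cdot(B\otimes M_2)+(B\otimes M_2)\cdot J\qquad\text{and}\qquad N=(M_1\otimes M_2)/I.
\]

\begin{lemma}\label{free}
The bimodule morphism $j\colon B\otimes B\to N$ which sends $a\otimes b$ to the class of $\Delta(a)\,\omega\,\Delta(b)$ is injective.
\end{lemma}
\begin{proof}
Suppose that $\sum_i\Delta(a_i)\omega\Delta(b_i)\in I$. This element is then a finite sum of terms of the forms $\Delta(a)\xi_\beta(p\otimes m)$ and $(p\otimes m)\xi_\beta\Delta(b)$, with $a,b,p\in B$ and $m\in M_2$. Let $C\subseteq B$ be a finite-dimensional subcoalgebra containing the $a_i$, the $b_i$, and all $a$ and $b$ which occur in these terms. Take $S$ and $S'$ as in Lemma~\ref{antipodes}, and define a linear map $\Lambda\colon M_1\otimes M_2\to B\otimes B$ by
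\[
\Lambda(px_\alpha q\otimes m)=\tr\bigl(T_\alpha\,S(p_{(2)})\,m\,S'(q_{(2)})\bigr)\;p_{(1)}\otimes q_{(1)}.
\]
The trace is defined, and is cyclic, because $T_\alpha$ has finite rank. For $a,b\in C$ we have
\[
a_{(1)}\otimes S(a_{(2)})a_{(3)}=a\otimes1\qquad\text{and}\qquad b_{(1)}\otimes b_{(3)}S'(b_{(2)})=b\otimes1.
\]
Together with~\eqref{annihilator}, these equalities give
\begin{align*}
\Lambda\bigl(\Delta(a)\xi_\beta(p\otimes m)\bigr)&=\sum_\alpha\tr\bigl(T_\alpha w_{\alpha\beta}\,m\,S'(p_{(2)})\bigr)\;a\otimes p_{(1)}=0,\\
\Lambda\bigl((p\otimes m)\xi_\beta\Delta(b)\bigr)&=\sum_\alpha\tr\bigl(T_\alpha S(p_{(2)})\,m\,w_{\alpha\beta}\bigr)\;p_{(1)}\otimes b=0,\\
\Lambda\bigl(\Delta(a)\,\omega\,\Delta(b)\bigr)&=\sum_\alpha\tr(T_\alpha z_\alpha)\;a\otimes b=a\otimes b.
\end{align*}
Hence $\sum_ia_i\otimes b_i=0$.
\end{proof}

\subsection{Three derivations}
Let $H=H_{n+1}$, with its generic matrix $u$ indexed by $0,1,\dots,n$. Let $\pi\colon H\to B$ be the morphism of bialgebras with $\pi(u)=t\oplus w$. Through $\pi$, every $B$-bimodule is an $H$-bimodule. By Lemma~\ref{derivations} there are derivations
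\[
d_1\colon H\to M_1,\qquad d_2\colon H\to M_2,\qquad\partial\colon H\to B\otimes B
\]
with $d_1(u_{0\alpha})=x_\alpha$, $d_2(u_{\alpha0})=z_\alpha$ and $\partial(u_{00})=1\otimes1$, each vanishing on all other entries of $u$. Here $B\otimes B$ is the free bimodule on $1\otimes1$, as in Lemma~\ref{free}. Put
\[
D(h)=d_1(h_{(1)})\otimes d_2(h_{(2)})\in M_1\otimes M_2.
\]

\begin{lemma}\label{second order}
For all $h\in H$, the class of $D(h)$ in $N$ is $j(\partial h)$.
\end{lemma}
\begin{proof}
Put $P(h)=d_1(h_{(1)})\otimes\pi(h_{(2)})$ and $Q(h)=\pi(h_{(1)})\otimes d_2(h_{(2)})$. The map $P\colon H\to M_1\otimes B$ is a derivation. It sends $u_{0\beta}$ to $\xi_\beta$ and the other entries of $u$ to zero. By the uniqueness in Lemma~\ref{derivations} it vanishes modulo $J$, so $P(H)\subseteq J$. Expanding by the Leibniz rule, we get
\[
D(hh')=D(h)\,\Delta\pi(h')+\Delta\pi(h)\,D(h')+P(h)Q(h')+Q(h)P(h').
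\]
The last two terms lie in $I$, so $D$ induces a derivation $H\to N$. Now $D(u_{00})=\omega$, and $D$ vanishes on the other entries of $u$. Hence this derivation agrees with $j\partial$ on~$u$, and therefore everywhere.
\end{proof}

\subsection{Weights}
By Proposition~\ref{closure}(5) and Remark~\ref{regular module}, there is a morphism of bialgebras $\sigma\colon B\to\K[\tau^{\pm1}]$ with $\sigma(t)=\tau$ and $\sigma(w)=1$. Put $\rho=\sigma\pi$. The two coactions of $\K[\tau^{\pm1}]$ on $H$ given by $\rho$ commute. They make $H$ a bigraded algebra, with components
\[
H_{p,q}=\{h\in H\mid\rho(h_{(1)})\otimes h_{(2)}=\tau^p\otimes h\text{ and }h_{(1)}\otimes\rho(h_{(2)})=h\otimes\tau^q\}.
\]
The entry $u_{ij}$ has bidegree $(\delta_{i0},\delta_{j0})$. Every subcoalgebra is a bigraded subspace, and coassociativity gives $\Delta(H_{p,q})\subseteq\bigoplus_rH_{p,r}\otimes H_{r,q}$. For $h\in H_{p,q}$ we have $\rho(h)=\varepsilon(h)\tau^p=\varepsilon(h)\tau^q$.

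\begin{lemma}\label{lowest weight}
There are $h\in H$ and $k<0$ with $\rho(h)=\tau^k$ and $D(h)=0$.
\end{lemma}
\begin{proof}
We first show that $d_1$ vanishes on $H_{p,q}$ unless $p-q=1$. Consider the algebra of Laurent polynomials in a central variable $\lambda$ over the square-zero extension $B\oplus M_1$. There are two algebra morphisms from $H$ to it, which send $h\in H_{p,q}$ to
\[
(\pi(h)+d_1(h))\lambda^{p-q}\qquad\text{and}\qquad\pi(h)+d_1(h)\lambda,
\]
respectively. They agree on $u$, so they are equal by Lemma~\ref{derivations}(2). This proves the claim.

If $\rho(H)$ were contained in $\K[\tau]$, then setting $\tau=0$ would make the matrix $0\oplus1_n$ on $\K$ admissible. This is impossible, by Propositions~\ref{closure}(4) and~\ref{zero}. So there is a finite-dimensional subcoalgebra $C\subseteq H$ with $\rho(C)\not\subseteq\K[\tau]$. Being a subcoalgebra, $\rho(C)$ is spanned by powers of $\tau$. Let $k<0$ be the least exponent which occurs. Then $C_{p,q}=0$ when $p<k$ or $q<k$.

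Choose $h\in C$ with $\rho(h)=\tau^k$. Replacing it by a homogeneous component, we may assume that $h\in C_{k,k}$. Then $\Delta(h)\in\bigoplus_{r\geq k}C_{k,r}\otimes C_{r,k}$. Since $k-r\leq0$, the derivation $d_1$ vanishes on each $C_{k,r}$ in this sum. Hence $D(h)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{second step}]
For $h$ as in Lemma~\ref{lowest weight}, Lemmas~\ref{second order} and~\ref{free} give $\partial h=0$. On the other hand, for all $g\in H$ the equality
\[
(\tau\otimes1-1\otimes\tau)\cdot(\sigma\otimes\sigma)(\partial g)=\rho(g)\otimes1-1\otimes\rho(g)
\]
holds in $\K[\tau^{\pm1}]\otimes\K[\tau^{\pm1}]$. Indeed, both sides are derivations in $g$, and they agree on~$u$. Taking $g=h$ we obtain $\tau^k\otimes1=1\otimes\tau^k$, which is false since $k\neq0$.
\end{proof}

\section{Frattini bialgebras}\label{Frattini}

We can now prove the main theorem and deduce the characterisation announced in the title.

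\begin{theorem}\label{main}
Let $\K$ be a field. Every proper thick class in $\Bialg$ is contained in $\Hopf$ or in $\Skew$. These two classes are distinct, and they are the only maximal proper thick classes.
\end{theorem}
\begin{proof}
Let $\A$ be proper and thick. By Proposition~\ref{first step}, it satisfies \cL\ or \cLT, and it satisfies \cR\ or \cRT. If it satisfies \cL\ and \cR, or \cLT\ and \cRT, then Lemma~\ref{antipodes}(3) gives the first claim. If it satisfies \cL\ and \cRT, then Proposition~\ref{second step} brings us back to one of those two cases. If it satisfies \cLT\ and \cR, we apply the preceding case to $\A^{\cop}$.

The classes $\Hopf$ and $\Skew$ are proper and thick by Proposition~\ref{Hopf is thick}. By~\ref{facts}(3) and (4), there is a Hopf algebra $C$ without a skew antipode. The bialgebras $C$ and $C^{\cop}$ show that neither class contains the other.
\end{proof}

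\begin{corollary}
A bialgebra generates $\Bialg$ if and only if it has neither an antipode nor a skew antipode. A bialgebra which is finite-dimensional, commutative or cocommutative is a Hopf algebra if and only if it does not generate.
\end{corollary}
\begin{proof}
The first claim is immediate from Theorem~\ref{main}. For the second, recall that the antipode of a Hopf algebra of one of these three kinds is bijective~\cite{Montgomery}. Applied to $B^{\cop}$, this shows that such a bialgebra $B$ has an antipode as soon as it has a skew antipode.
\end{proof}

\begin{theorem}\label{characterisation}
For a bialgebra $B$ over any field, the following conditions are equivalent:
\begin{tfae}
\item $B$ is a Hopf algebra with bijective antipode;
\item $B$ belongs to every maximal proper thick class;
\item $B$ is a Frattini object of $\Bialg$;
\item $B$ belongs to a proper thick class which is stable under all self-equivalences of $\Bialg$.
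\end{tfae}
\end{theorem}
\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem~\ref{main} and~\ref{facts}(3).

(ii) $\Rightarrow$ (iii). If $C$ does not generate, then it lies in $\Hopf$ or in $\Skew$. That class contains $B$, and so it contains $B+C$.

(iii) $\Rightarrow$ (i). Let $C$ be a Hopf algebra without a skew antipode. It does not generate, so neither does $B+C$. Since $C$ is a retract of $B+C$, the latter is not in $\Skew$. Hence it is in $\Hopf$, and so is its retract $B$. The same argument with $C^{\cop}$ shows that $B\in\Skew$.

(ii) $\Rightarrow$ (iv). The intersection of the maximal proper thick classes is proper, thick, and stable under self-equivalences.

(iv) $\Rightarrow$ (i). A proper thick class is contained in $\Hopf$ or in $\Skew$. If it is stable under $(-)^{\cop}$, then it is contained in both.
\end{proof}

The next corollary says that nothing finer can be read off from the category.

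\begin{corollary}
Every self-equivalence of $\Bialg$ either preserves the classes $\Hopf$ and $\Skew$ or exchanges them, and both cases occur. In particular, no property which is invariant under equivalences of categories holds for exactly the Hopf algebras.
\end{corollary}
\begin{proof}
A self-equivalence permutes the two maximal proper thick classes. The identity preserves them, and $(-)^{\op}$ exchanges them.
\end{proof}

\begin{remark}
Two questions are left open here. In $\Mon$, the class $\Gp$ is also the \emph{smallest} thick class. We do not know whether the Hopf algebras with bijective antipode form the smallest thick class in $\Bialg$. Nor do we know whether Theorem~\ref{main} remains true for classes which are only assumed to be closed under limits and colimits.
\end{remark}

\end{document}
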